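\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Anisotropic systems in the plane]{H\"older continuity of the gradient for anisotropic systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $(p_1,p_2)$-anisotropic maps from a plane domain into $\R^N$ are of class $C^{1,\alpha}_{loc}$, for every $N\geq1$ and all exponents $1<p_1,p_2<\infty$. No relation between the exponents is required. More generally, we extend Morrey's regularity theorem in the plane to degenerate and singular systems with anisotropic ellipticity, variational or not. A hole-filling argument on thin strips takes the place of the maximum principle.
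\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a domain and let $f\in L^\infty_{loc}(\Omega;\R^N)$. A map $u:\Omega\to\R^N$ that minimizes the integral
\[
\iint_\Omega\Big(\frac{|v_{x_1}|^{p_1}}{p_1}+\frac{|v_{x_2}|^{p_2}}{p_2}-f\cdot v\Big)\dd x_1\dd x_2
\]
solves the anisotropic system
\begin{equation}\label{model}
-\frac{\partial}{\partial x_1}\big(|u_{x_1}|^{p_1-2}u_{x_1}\big)
-\frac{\partial}{\partial x_2}\big(|u_{x_2}|^{p_2-2}u_{x_2}\big)=f
\end{equation}
in the sense of distributions. The natural class of solutions is
\[
W^{1,\mathbf p}_{loc}(\Omega;\R^N)=\big\{u\in W^{1,1}_{loc}(\Omega;\R^N)\,:\,u_{x_i}\in L^{p_i}_{loc},\ i=1,2\big\}.
\]
There are two obstacles to regularity. The system degenerates, or becomes singular, as soon as one partial derivative vanishes. Moreover, the two derivatives are not a priori integrable to the same power. In higher dimensions the second obstacle can produce unbounded solutions, even for $N=1$; see \cite{Ma}.

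Most of what is known concerns a single equation with $f=0$. For $p_1=p_2=p$, Bousquet and Brasco \cite{BB} proved that $\nabla u$ is continuous. Lindqvist and Ricciotti \cite{LR} found a logarithmic modulus of continuity when $2\leq p_1\leq p_2$, using the Lipschitz bound of \cite{BLPV} for distant exponents. The case $p_1=p_2<2$ is in \cite{R}. Very recently, and for one exponent only, Miao and Xiao \cite{MX} obtained a H\"older modulus, and Katgi \cite{K} reached the optimal exponent $1/(p-1)$ for $p>2$. All these proofs use maximum principles that are not available for systems.

The vector valued problem is mentioned in \cite{LR} as a possible next step. Bildhauer and Fuchs \cite{BF2} had proved that $u\in C^1$ when $2\leq p_1<p_2<2p_1$. The planar theorems of \cite{BF1} and \cite{DKK} require an isotropic lower bound for the ellipticity, and so they do not allow degeneracy in a single direction. Sch\"affner \cite{S}, who improved the admissible gap for scalar $(p,q)$-growth in the plane, also points to the lack of an argument for systems. Our first result settles the $C^{1,\alpha}$ regularity of \eqref{model} in all cases.

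\begin{theorem}\label{T1}
Let $N\geq1$ and $1<p_1,p_2<\infty$. There is $\alpha=\alpha(p_1,p_2)>0$ such that every solution $u\in W^{1,\mathbf p}_{loc}(\Omega;\R^N)$ of \eqref{model} belongs to $C^{1,\alpha}_{loc}(\Omega;\R^N)$. If $f=0$ and $B_r\subset B_R\subset B_{2R}\subset\subset\Omega$ are concentric disks, then
\[
\sup_{B_R}|u_{x_i}|\leq A\,M^{\frac1{p_i}},\qquad
\osc_{B_r}u_{x_i}\leq A\,M^{\frac1{p_i}}\Big(\frac{M^\gamma r}{R}\Big)^{\alpha},
\]
where $A=A(p_1,p_2)$, $\gamma=|\frac1{p_1}-\frac1{p_2}|$, and
\[
M=\Big(1+\frac1{R^2}\iint_{B_{2R}}\big(|u_{x_1}|^{p_1}+|u_{x_2}|^{p_2}\big)\dd x_1\dd x_2\Big)^{\frac1{1-\gamma}}.
\]
\end{theorem}

The solution is not assumed to be bounded, and the constants do not depend on $N$. The mixed case $p_1<2<p_2$, which is singular in one direction and degenerate in the other, is included.

The theorem does not depend on the special form of \eqref{model}. Consider a general system
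\begin{equation}\label{system}
-\frac{\partial}{\partial x_1}a_1(\nabla u)-\frac{\partial}{\partial x_2}a_2(\nabla u)=f,
\qquad a_i:\R^N\times\R^N\to\R^N .
\end{equation}
A classical theorem of Morrey \cite{Mo} gives $u\in C^{1,\alpha}_{loc}$ when $a=(a_1,a_2)$ is Lipschitz continuous and strongly monotone. We allow each partial derivative to be measured in a metric of its own. Let $d_1,d_2$ be metrics on $\R^N$, and for $z=(z_1,z_2)$, $w=(w_1,w_2)$ put
\[
d(z,w)^2=d_1(z_1,w_1)^2+d_2(z_2,w_2)^2,\qquad H(z)=1+d(0,z)^2 .
\]
We assume that there are constants $L,\Lambda\geq1$ and $1<p\leq q<\infty$ such that, for all $z,w$, all $\xi,\zeta\in\R^N$, all $t\in\R$ and $i=1,2$,
\begin{align}
d_i(\xi,\xi+t\zeta)^2&\leq L\,(|t|^p+|t|^q)\,d_i(\xi,\xi+\zeta)^2,\label{D}\\
d(z,w)^2&\leq L\,(a(z)-a(w))\cdot(z-w),\label{M}\\
|(a_i(z)-a_i(w))\cdot\zeta|&\leq L\,\big(d(z,w)^2+d_i(w_i,w_i+\zeta)^2\big),\label{G}\\
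\Lambda^{-1}\leq d_i(0,\zeta)^2&\leq\Lambda\qquad\text{when }|\zeta|=1.\label{N}
\end{align}
For Euclidean metrics these are Morrey's assumptions. For \eqref{model} one takes $d_i(\xi,\xi')=|V_i(\xi)-V_i(\xi')|$ with $V_i(\xi)=|\xi|^{(p_i-2)/2}\xi$. Condition \eqref{G} is then the shifted Young inequality familiar from \cite{DE}. Nothing is assumed about the size of $q/p$, or about the relation between $d_1$ and $d_2$.

\begin{theorem}\label{T2}
Assume \eqref{D}--\eqref{N}. Let $u\in W^{1,1}_{loc}(\Omega;\R^N)$, with $H(\nabla u)\in L^1_{loc}(\Omega)$, solve \eqref{system} in the sense of distributions. Then $\nabla u$ and $a(\nabla u)$ are locally H\"older continuous with an exponent $\alpha=\alpha(L,p,q)>0$. If $\Omega=(-2,2)^2$ and
\begin{equation}\label{data}
\iint_\Omega H(\nabla u)\dd x_1\dd x_2+\|f\|_{L^\infty(\Omega)}\leq\Lambda,
\end{equation}
then their $C^\alpha$ norms on $(-1,1)^2$ are at most $C(L,p,q,\Lambda)$.
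\end{theorem}

Here are two concrete classes. The first has neither a variational nor a splitting structure. In the second, different components of $u$ may have different growth and may degenerate separately.

\begin{cor}\label{Cor}
In each of the following cases $u\in C^{1,\alpha}_{loc}(\Omega;\R^N)$ for some $\alpha>0$.
\begin{itemize}
\item[(a)] The map $u\in W^{1,\mathbf p}_{loc}$, where $1<p_1,p_2<\infty$, solves \eqref{system}. The field $a$ is continuous and, for some $\mu\in[0,1]$ and all $z,w$ with nonzero columns,
\[
\Delta\leq L\,(a(z)-a(w))\cdot(z-w),\qquad |a_i(z)-a_i(w)|^2\leq L\,\lambda_i\,\Delta .
\]
Here $\lambda_i=(\mu+|z_i|+|w_i|)^{p_i-2}$ and $\Delta=\sum_j\lambda_j|z_j-w_j|^2$.
\item[(b)] The map $u$ is a local minimizer, with locally finite energy, of
\[
\iint\big(F_1(v_{x_1})+F_2(v_{x_2})-f\cdot v\big)\dd x_1\dd x_2 .
\]
Each $F_i:\R^N\to\R$ is strictly convex, and is a finite sum of convex polynomials and of powers $|\mathsf T\xi+b|^s$ with $\mathsf T$ linear and $s>1$. Here $\alpha$ depends only on the degrees and the exponents that occur.
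\end{itemize}
\end{cor}

The usual hole-filling argument \cite{W} works on disks, and its constant depends on the ratio of the two ellipticities. We work on long thin strips instead. We measure the oscillation of $\nabla u$ only across the strip, and integrate it along the strip. The constant that is normally subtracted in the test function becomes a function of the longitudinal variable. With this choice, $a_1$ is paired only with $u_{x_1}$ and $a_2$ only with $u_{x_2}$, so the two metrics never have to be compared.

The only mixed term comes from the two ends of the strip. It is controlled by placing the ends on well chosen lines, in the spirit of the optimized cut-off functions of \cite{BS}. The outcome is that the integrated squared oscillation across a strip of width $\ell$ is $O(\ell^{1+\beta})$ for some $\beta>0$. In the plane this is enough for Campanato's criterion. Neither second derivatives nor a regularized system are used.

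\section{Standard Estimates}

\noindent\textbf{Notation.}
We write $(x,y)=(x_1,x_2)$ and $S_\rho=(-\rho,\rho)^2$. In Sections 2--5 we assume \eqref{D}--\eqref{N}, and $u$ is a solution in $S_2$ satisfying \eqref{data}. This is no restriction, since the rescaling $u(x_0+R\,\cdot)/R$ does not change $a$, and $\Lambda$ may be increased. We may also assume that $a(0)=0$. After decreasing $p$, increasing $q$ and doubling $L$, we may assume that
\[
\kappa:=\frac1q=1-\frac1p .
\]
We put
\[
P=a_1(\nabla u),\qquad Q=a_2(\nabla u),\qquad \tau_tg(x,y)=g(x,y+t)-g(x,y).
\]

\medskip
\noindent\textbf{Inequalities.}
Replace $\zeta$ by $t\zeta$ in \eqref{G} and use \eqref{D}. For every $t>0$ this gives
\begin{equation}\label{Gt}
|(a_i(z)-a_i(w))\cdot\zeta|\leq \frac Lt\,d(z,w)^2+L^2(t^{p-1}+t^{q-1})\,d_i(w_i,w_i+\zeta)^2 .
\end{equation}
Either of the two coefficients can be made smaller than a given $\eps>0$. The other is then a constant $C_\eps=C(\eps,L,p)$.

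\begin{lemma}\label{Lineq}
With $C=C(L,p,\Lambda)$ we have
\begin{align}
d_i(0,\xi+\zeta)&\leq C\big(d_i(0,\xi)+d_i(0,\zeta)\big),\label{sum}\\
|z|&\leq C\,H(z)^{1-\kappa},\label{coerc}\\
|z-w|+|a(z)-a(w)|&\leq C\,d(z,w)^{2\kappa}\big(H(z)+H(w)\big)^{1-\kappa}.\label{hold}
\end{align}
Moreover, $d$ and $a$ are continuous.
\end{lemma}

\begin{proof}
Let $\xi'=(\xi+\zeta)/2$. By \eqref{D}, $d_i(\xi,\xi')\leq Cd_i(\xi,\zeta)$ and $d_i(0,2\xi')\leq Cd_i(0,\xi')$. The triangle inequality gives \eqref{sum}. If $|\zeta|\geq1$, then
\[
\Lambda^{-1}\leq d_i(0,\zeta/|\zeta|)^2\leq2L|\zeta|^{-p}d_i(0,\zeta)^2,
\]
which gives \eqref{coerc}.

For $|\zeta|=1$, \eqref{sum} and \eqref{N} show that $d_i(w_i,w_i+\zeta)^2\leq CH(w)$. Together with \eqref{D}, this implies that $d$ is continuous. Let $z\neq w$ and $\bar H=H(z)+H(w)$. The choice $t^p=d(z,w)^2/(2\bar H)\leq1$ in \eqref{Gt} gives the bound for $a(z)-a(w)$ in \eqref{hold}, and hence the continuity of $a$.

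Finally, let $\zeta=z_i-w_i\neq0$ and $K=C_0\bar H^{1/p}$, and put $\xi=w_i+K\zeta/|\zeta|$. If $C_0$ is large, \eqref{coerc} gives first $|w_i|+|\zeta|\leq K/2$ and then $d_i(0,\xi)^2\geq4\bar H$. Therefore
\[
\bar H\leq d_i(w_i,\xi)^2\leq2L\,(K/|\zeta|)^q\,d_i(w_i,z_i)^2 .
\]
Since $K\leq C_0\bar H$, the bound for $z-w$ follows.
\end{proof}

\medskip
\noindent\textbf{Test functions.}
Let $\mathcal L_i$ be the set of measurable $g:S_2\to\R^N$ with $d_i(0,g)\in L^2(S_2)$. By \eqref{D} and \eqref{sum}, it is a linear space. It contains the bounded maps, and it is stable under multiplication by bounded scalar functions.

The same two inequalities, applied to convex combinations of $N+1$ points, show that $d_i(0,\cdot)^2$ is at most a constant $C_N$ times its convex envelope. Hence
\begin{equation}\label{jensen}
d_i\Big(0,\int\xi\dd m(\xi)\Big)^2\leq C_N\int d_i(0,\xi)^2\dd m(\xi)
\end{equation}
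for probability measures $m$. We use this inequality only to check integrability, so $C_N$ does not enter any estimate.

\begin{lemma}\label{Ltest}
If $\Phi\in W^{1,1}(S_2;\R^N)$ has compact support, $\Phi_x\in\mathcal L_1$ and $\Phi_y\in\mathcal L_2$, then
\[
\iint(P\cdot\Phi_x+Q\cdot\Phi_y)\dd x\dd y=\iint f\cdot\Phi\dd x\dd y .
\]
\end{lemma}

\begin{proof}
Test with mollifications of $\Phi$. By \eqref{G} with $w=0$, we have $|a_i(z)\cdot\zeta|\leq L(H(z)+d_i(0,\zeta)^2)$. Thus \eqref{jensen} makes the integrands equi-integrable, and Vitali's theorem applies.
\end{proof}

\section{Oscillation across strips}

In this section the constants depend only on $L$ and $p$. A Lipschitz function $\phi=\phi(x)$ with values in $[0,1]$ and compact support in $(-2,2)$ is called \emph{admissible} if
\[
G_0(x)=\int_{-2}^2H(\nabla u(x,y))\dd y
\]
is essentially bounded on $\{\phi'\neq0\}$. Fix such a function. For an interval $I\subset(-2,2)$, we measure the oscillation on the segment $\{x\}\times I$ in two ways:
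\begin{align*}
X(I;x)&=\fint_I\fint_I d\big(\nabla u(x,y),\nabla u(x,y')\big)^2\dd y\dd y',\\
\omega(I;x)&=\fint_I\fint_I\big(|P(x,y)-P(x,y')|+|u_y(x,y)-u_y(x,y')|\big)\dd y\dd y' .
\end{align*}
The oscillation across the strip and the error term are
\[
X(I)=\int\phi(x)X(I;x)\dd x,\qquad
T(I)=|I|\int\omega(I;x)\Big(\|f\|_\infty\,\phi+|\phi'|\fint_I|u_y|\dd y\Big)\dd x .
\]
We denote by $\theta I$ the interval concentric with $I$ of length $\theta|I|$.

\begin{prop}\label{Pstrip}
There are $\theta\in(0,\frac14]$ and $C$, depending only on $L$ and $p$, such that
\[
X(\theta I)\leq\frac\theta4\,X(I)+C\,T(I)
\]
for every interval $I\subset(-2,2)$ and every admissible $\phi$.
\end{prop}

We suppress the variable $x$ and write
\[
\langle g_1,g_2\rangle=\int\phi\,g_1\cdot g_2\dd x,\qquad
D(y,y')^2=\int\phi\,d\big(\nabla u(x,y),\nabla u(x,y')\big)^2\dd x .
\]
Then $D$ satisfies the triangle inequality, and $X(J)=\fint_J\fint_JD^2$ for every interval $J$. Translating in $y$, we take $I=(-\ell,\ell)$, and we put $I_r=(-r,r)$. Fix $0<h\leq\ell/2$, and for $J\subset I_{\ell/2}$ define
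\[
E(J)=\frac1{h^3}\int_0^h\int_JD(y,y+t)^2\dd y\dd t .
\]
This additive set function replaces the Dirichlet integral in the direction $y$.

\begin{lemma}\label{Lpoinc}
If $J'$ and $J'+s$ are contained in an interval $J\subset I$, then
\begin{equation}\label{shift}
\int_{J'}D(y,y+s)^2\dd y\leq4|J|\,X(J).
\end{equation}
If $J\subset I_{\ell/2}$ is an interval with $|J|\geq h$, then
\begin{equation}\label{poinc}
X(J)\leq16|J|\,E(J).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{shift}, average $D(y,y+s)^2\leq2D(y,y')^2+2D(y+s,y')^2$ over $y'\in J$. For \eqref{poinc}, let $k=\lceil|J|/h\rceil\leq2|J|/h$. Write two points of $J$ as $y$ and $y+kt$ with $0<t\leq h$, and use
\[
D(y,y+kt)^2\leq k\sum_{j=0}^{k-1}D(y+jt,y+(j+1)t)^2 .
\]
Integration gives $|J|^2X(J)\leq2k^3h^3E(J)$.
\end{proof}

The next lemma is the dyadic form of L.~C.~Young's estimate for Riemann--Stieltjes sums \cite{Y}. It makes up for the missing variational structure.

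\begin{lemma}\label{Lyoung}
Let $c=c(x)$ belong to $\mathcal L_2$, and put $\Gamma(y,y')=\langle Q(y')-Q(y),\,u_y(y)-c\rangle$. If $n=2^m$ and $H(\nabla u(\cdot,y_j))$ is integrable for $j=0,\dots,n$, then
\[
\Big|\sum_{j=0}^{n-1}\Gamma(y_j,y_{j+1})-\Gamma(y_0,y_n)\Big|\leq L\,n\sum_{j=0}^{n-1}D(y_j,y_{j+1})^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{G},
\begin{align*}
|\Gamma(y,y')+\Gamma(y',y'')-\Gamma(y,y'')|&=|\langle Q(y'')-Q(y'),\,u_y(y)-u_y(y')\rangle|\\
&\leq L\big(D(y,y')^2+D(y',y'')^2\big).
\end{align*}
We use induction on $m$; the case $m=0$ is trivial. Let $\Sigma=\sum_jD(y_j,y_{j+1})^2$. The two halves of the sum produce a total error of at most $Ln\Sigma/2$. Joining them at $y_{n/2}$ costs at most another $Ln\Sigma/2$, by the inequality above and the triangle inequality.
\end{proof}

The system is used only in the following lemma.

\begin{lemma}\label{Lbasic}
There is $\eta=\eta(L,p)\in(0,1]$ with the following property. Let $0<r<R\leq\ell/2$, and put $\delta=(R-r)/2$, $J^+=(r,R)$, $J^-=(-R,-r)$. If $h\leq\eta\delta$, then for every $\eps>0$
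\begin{equation}\label{basic}
E(I_r)\leq\frac14E(I_R)+\frac{CR^2}{\delta^3}\Big(\eps X(I_R)+C_\eps X(J^+)+C_\eps X(J^-)\Big)+\frac{C\ell}{h^2}\,T(I).
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
Y=\frac{R^2}{\delta^3}\Big(\eps X(I_R)+C_\eps X(J^+)+C_\eps X(J^-)\Big).
\]
Fix $0<t\leq h$, and choose $n=2^m$ so that $s=nt$ lies in $(\eta\delta/2,\eta\delta]$. Let $J_0^\pm$ be the left half of $J^\pm$, and define
\[
\chi^\pm=\frac1{n\delta}\sum_{j=0}^{n-1}\mathbf 1_{J_0^\pm+jt},\qquad
\psi(y)=\int_{-\infty}^y(\chi^--\chi^+).
\]
The functions $\chi^\pm$ are probability densities on $J^\pm$, bounded by $1/\delta$. Thus $0\leq\psi\leq1$, $\psi=1$ on $I_r$, and $\psi=0$ outside $(-R,R-t)$. Let
\[
c(x)=\frac1{\delta^2}\int_{J_0^+}\tau_\delta u(x,y')\dd y'.
\]
The point of this choice is that $c$ is an average of $u_y$, while $c'$ is an average of increments of $u_x$:
\begin{equation}\label{c}
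c=\int_{J^+}\nu(y')\,u_y(y')\dd y',\qquad c'=\frac1{\delta^2}\int_{J_0^+}\tau_\delta u_x(y')\dd y' .
\end{equation}
Here $\nu$ is a probability density bounded by $1/\delta$.

Put $\Phi=\phi\psi\,(\tau_tu-tc)$. For $y$ in the support of $\psi$, the factor $\tau_tu-tc$ is the integral over $I$ of $u_y$ against a kernel with mean zero and absolute value at most $1$. Hence
\begin{equation}\label{small}
|\tau_tu-tc|\leq|I|\,\min\Big\{\fint_I|u_y|\dd y,\ \omega(I;x)\Big\}.
\end{equation}
In particular, this factor is bounded where $\phi'\neq0$. By \eqref{jensen} and \eqref{c}, Lemma \ref{Ltest} applies to $\Phi$ and to $\Phi(x,y-t)$. Subtracting the two identities, we obtain
\[
\int\psi\big(\langle\tau_tP,\tau_tu_x\rangle+\langle\tau_tQ,\tau_tu_y\rangle\big)\dd y=\mathrm I+\mathrm{II}^+-\mathrm{II}^-+\mathrm{III},
\]
where
\begin{gather*}
\mathrm I=t\int\psi\,\langle\tau_tP,c'\rangle\dd y,\qquad
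\mathrm{II}^\pm=\int\chi^\pm\langle\tau_tQ,\tau_tu-tc\rangle\dd y,\\
\mathrm{III}=\iint\psi\,(\phi\,\tau_tf-\phi'\,\tau_tP)\cdot(\tau_tu-tc)\dd x\dd y .
\end{gather*}
By \eqref{M}, the left-hand side is at least $L^{-1}\int_{I_r}D(y,y+t)^2\dd y$.

\smallskip
\emph{The term $\mathrm I$.} The function $\psi(y-t)-\psi(y)$ has mean zero, vanishes outside $I_R$, and is bounded by $t/\delta$. Therefore
\[
\mathrm I=\frac t{\delta^2}\int_{J_0^+}\int_{I_R}\big(\psi(y-t)-\psi(y)\big)\,\langle P(y)-P(y'),\tau_\delta u_x(y')\rangle\dd y\dd y',
\]
and \eqref{Gt} and \eqref{shift} give
\[
|\mathrm I|\leq\frac{t^2}{\delta^3}\int_{J_0^+}\int_{I_R}\big(\eps D(y,y')^2+C_\eps D(y',y'+\delta)^2\big)\dd y\dd y'\leq Ct^2Y .
\]

\smallskip
\emph{The terms $\mathrm{II}^\pm$.} With $\Gamma$ as in Lemma \ref{Lyoung},
\[
\langle\tau_tQ,\tau_tu-tc\rangle(y)=t\,\Gamma(y,y+t)+\int_0^t\langle\tau_tQ(y),\tau_{t'}u_y(y)\rangle\dd t' .
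\]
By \eqref{G} and $h\leq\eta\delta$, the last integral contributes to $|\mathrm{II}^\pm|$ at most
\[
L\eta\Big(\int_{I_R}D(y,y+t)^2\dd y+h^2E(I_R)\Big).
\]
For the other part we apply Lemma \ref{Lyoung} with $y_j=y+jt$, $y\in J_0^\pm$:
\[
\Big|t\int\chi^\pm\,\Gamma(y,y+t)\dd y\Big|
\leq\frac{t^2}{s\delta}\int_{J_0^\pm}|\Gamma(y,y+s)|\dd y+\frac{Ls}{\delta}\int_{I_R}D(y,y+t)^2\dd y .
\]
Now use \eqref{c} and \eqref{Gt}, this time with the second coefficient small:
\[
|\Gamma(y,y+s)|\leq C_\eps D(y,y+s)^2+\frac\eps\delta\int_{J^+}D(y,y')^2\dd y' .
\]
By \eqref{shift} and the choice of $s$, it follows that
\[
|\mathrm{II}^\pm|\leq\frac C\eta\,t^2Y+2L\eta\Big(\int_{I_R}D(y,y+t)^2\dd y+h^2E(I_R)\Big).
\]

\smallskip
\emph{The term $\mathrm{III}$.} Since $\int\psi|\tau_tP|\dd y\leq2|I|\,\omega(I;x)$, inequality \eqref{small} gives $|\mathrm{III}|\leq2|I|\,T(I)$.

\smallskip
Add the estimates, integrate over $0<t<h$, and divide by $h^3$. We get
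\[
E(I_r)\leq C\eta\,E(I_R)+C\eta^{-1}Y+C\ell h^{-2}T(I),
\]
with $C$ independent of $\eta$ and $\eps$. It remains to fix $\eta$ so that $C\eta\leq\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pstrip}]
We use \eqref{basic} twice. The constants below are independent of $h$ until the last step.

First let $\ell/4\leq r<R\leq\ell/2$ and $\eps=1$. Since $|J|^2X(J)\leq|I|^2X(I)$ for $J\subset I$, we obtain
\[
E(I_r)\leq\frac14E(I_R)+\frac{C\ell^4}{(R-r)^5}X(I)+\frac{C\ell}{h^2}T(I)
\]
when $h\leq\eta(R-r)/2$. This also holds for larger $h$, because \eqref{shift} gives $E(I_r)\leq8\ell h^{-2}X(I)$. The standard absorption lemma \cite[Lemma 6.1]{G} removes the term $\frac14E(I_R)$ and yields
\begin{equation}\label{cacc}
E(I_{\ell/4})\leq\frac C\ell X(I)+\frac{C\ell}{h^2}T(I).
\end{equation}

Next let $R=2r$, where $2h/\eta\leq r\leq\ell/4$. Apply \eqref{poinc} to the three oscillations in \eqref{basic}, and fix $\eps$ small. This gives
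\[
E(I_r)\leq\frac12E(I_{2r})+C_1\big(E(I_{2r})-E(I_r)\big)+\frac{C\ell}{h^2}T(I).
\]
Adding $C_1E(I_r)$ to both sides fills the hole:
\begin{equation}\label{hole}
E(I_r)\leq c_0\,E(I_{2r})+\frac{C\ell}{h^2}T(I),\qquad c_0=\frac{C_1+1/2}{C_1+1}<1 .
\end{equation}

Now take $\theta=2^{-k}$ with $k\geq2$, and $h=\eta\theta\ell/2$. By \eqref{poinc}, \eqref{hole} and \eqref{cacc},
\[
X(\theta I)\leq32\,\theta\ell\,E(I_{\theta\ell})\leq C\,c_0^{k}\,\theta\,X(I)+\frac C\theta\,T(I).
\]
Choose $k$ so that $Cc_0^k\leq\frac14$.
\end{proof}

\section{The ends of the strips}

The term $T(I)$ contains a product of $P$ and $u_y$, and we do not yet know that this product is integrable. We therefore let $\phi$ vary only on vertical lines where $\nabla u$ is already under control. Proposition \ref{Pstrip} then provides better lines, and the procedure can be repeated.

Constants may now depend on $L$, $p$, $\Lambda$, and on the size $\rho$ of the square. All exponents depend only on $L$ and $p$. We write $I(y,\ell)=(y-\ell,y+\ell)$ and define $\beta>0$ by $\theta^\beta=\frac12$.

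We shall use the following observation. Let $\ell_1\leq1$, and suppose that a function $Z\geq0$ is bounded by $C$ on $[\theta\ell_1,\ell_1]$. Then
\begin{equation}\label{iter}
Z(\theta\ell)\leq\tfrac\theta4Z(\ell)+C\ell^b\ \text{ on }(0,\ell_1]
\quad\Longrightarrow\quad Z(\ell)\leq C'\ell^{\min\{b,1+\beta\}}\ \text{ on }(0,\ell_1].
\end{equation}
Indeed, $\tilde Z(\ell)=\ell^{-\min\{b,1+\beta\}}Z(\ell)$ satisfies $\tilde Z(\theta\ell)\leq\frac12\tilde Z(\ell)+C$.

\begin{prop}\label{Pdecay}
There is $\beta_1=\beta_1(L,p)>0$ such that, for every $0<\rho<2$ and every interval $I\subset(-\rho,\rho)$,
\[
\int_{-\rho}^\rho X(I;x)\dd x\leq C\,|I|^{1+\beta_1}.
\]
\end{prop}

\begin{proof}
For $\sigma\geq0$, let $(A_\sigma)$ be the statement that for every $0<\rho<2$
\[
\iint_{S_\rho}X(I(y,\ell);x)\dd x\dd y\leq C\ell^\sigma,\qquad0<\ell\leq2-\rho .
\]
Since $X(I;x)\leq4\fint_IH(\nabla u)\dd y$, the statement $(A_0)$ is true. The same bound shows that only small $\ell$, and small intervals $I$, need to be considered below.

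\smallskip
\emph{Step 1. Good lines.}
Assume $(A_\sigma)$, and let $s<\sigma$, $s\neq1$. Given $\rho$, put $\ell_0=(2-\rho)/2$ and $\rho'=\rho+\ell_0$. Define
\[
G(x)=G_0(x)+\sup_{0<\ell\leq\ell_0}\ell^{-s}\int_{-\rho'}^{\rho'}X(I(y,\ell);x)\dd y .
\]
The quantity $|I|^2X(I;x)$ increases with $I$. Hence the supremum is at most a constant times the sum over $\ell=2^{-k}\ell_0$, and $(A_\sigma)$ gives
\begin{equation}\label{Gint}
\int_{-\rho'}^{\rho'}G\dd x\leq C .
\end{equation}
For a suitable constant $C_2$, the set $\{G\leq C_2\}$ therefore fills at least half of each of the intervals $(\rho,\rho')$ and $(-\rho',-\rho)$. By integrating multiples of its characteristic function we construct an admissible $\phi$ with
\[
\phi=1\ \text{on }(-\rho,\rho),\qquad\phi=0\ \text{off }(-\rho',\rho'),\qquad|\phi'|\leq C\,\mathbf 1_{\{G\leq C_2\}} .
\]

Let $I=I(y,\ell)$ with $|y|\leq\rho$ and $\ell\leq\ell_1:=\ell_0/2$. Since $I\subset I(y',2\ell)$ for $y'\in I$,
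\begin{equation}\label{lineX}
X(I;x)\leq4\fint_IX(I(y',2\ell);x)\dd y'\leq C\,G(x)\,\ell^{s-1}.
\end{equation}
This bounds the mean square oscillation on $I$ of the real function $d(0,\nabla u(x,\cdot))$. Summing the differences of its averages over the intervals $2^kI$, we find
\begin{equation}\label{lineH}
\fint_IH(\nabla u)\dd y\leq C\,G(x)\max\{1,\ell^{s-1}\}.
\end{equation}
By \eqref{coerc} and the choice of $\phi$, it follows that
\begin{equation}\label{Tbound}
T(I)\leq C\ell\,\max\{1,\ell^{s-1}\}^{1-\kappa}\int_{-\rho'}^{\rho'}\omega(I;x)\dd x .
\end{equation}
Finally, \eqref{hold} and H\"older's inequality give
\begin{equation}\label{omega}
\omega(I;x)\leq C\,X(I;x)^\kappa\Big(\fint_IH(\nabla u)\dd y\Big)^{1-\kappa}.
\end{equation}

\smallskip
\emph{Step 2. The case $\sigma\leq1$.}
Take $s=\sigma-\kappa/2<1$. By \eqref{omega}, H\"older's inequality and the definition of $G$,
\[
\int_{-\rho}^\rho\omega(I(y,\ell);x)\dd y\leq C\,G(x)\,\ell^{\kappa s}.
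\]
Together with \eqref{Gint} and \eqref{Tbound}, this yields
\[
\int_{-\rho}^\rho T(I(y,\ell))\dd y\leq C\ell^{1+(s-1)(1-\kappa)+\kappa s}=C\ell^{\sigma+\kappa/2}.
\]
Integrate the inequality of Proposition \ref{Pstrip} in $y$, and apply \eqref{iter} to $Z(\ell)=\int_{-\rho}^\rho X(I(y,\ell))\dd y$. We obtain $(A_{\sigma'})$ with
\[
\sigma'=\min\{\sigma+\kappa/2,\ 1+\beta\}.
\]
Starting from $\sigma=0$, we reach some $\sigma=\sigma(L,p)>1$ after finitely many steps.

\smallskip
\emph{Step 3. The case $\sigma>1$.}
Take $s=(1+\sigma)/2$. Now \eqref{lineX}, \eqref{lineH} and \eqref{omega} give $\omega(I;x)\leq CG(x)\ell^{\kappa(s-1)}$. Hence
\[
T(I(y,\ell))\leq C\ell^{1+\kappa(s-1)}\qquad\text{for every }|y|\leq\rho .
\]
Apply Proposition \ref{Pstrip} and \eqref{iter} to $Z(\ell)=X(I(y,\ell))$, with $y$ fixed. The assertion follows with $\beta_1=\min\{\beta,\kappa(s-1)\}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

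\begin{proof}[Proof of Theorem \ref{T2}]
The assumptions are symmetric in the two variables, so Proposition \ref{Pdecay} also holds for vertical strips. Let $S=I'\times I\subset S_{3/2}$ be a square of side $\ell$. We join two points $\mathbf x=(x,y)$ and $\mathbf x'=(x',y')$ of $S$ through $(x,y')$. The triangle inequality and the two versions of the proposition give
\begin{equation}\label{square}
\fint_S\fint_Sd\big(\nabla u(\mathbf x),\nabla u(\mathbf x')\big)^2\dd\mathbf x\dd\mathbf x'\leq\frac{C\ell^{1+\beta_1}}{\ell}=C\ell^{\beta_1}.
\end{equation}
In particular, the real function $d(0,\nabla u)$ satisfies Campanato's condition \cite[Chapter 2]{G}. Therefore $H(\nabla u)\leq C$ in $S_{5/4}$. For squares $S\subset S_{5/4}$, the inequalities \eqref{hold} and \eqref{square} now give
\[
\fint_S\fint_S\Big(|\nabla u(\mathbf x)-\nabla u(\mathbf x')|+|a(\nabla u(\mathbf x))-a(\nabla u(\mathbf x'))|\Big)\dd\mathbf x\dd\mathbf x'\leq C\ell^{\kappa\beta_1}.
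\]
A second application of Campanato's theorem proves the result with $\alpha=\kappa\beta_1$.
\end{proof}

\begin{rem}
If $f=0$, $\Omega=\R^2$ and $\nabla u$ is bounded, we may apply the estimate to $u(R\,\cdot)/R$ and let $R\to\infty$. Thus every entire Lipschitz solution of \eqref{system} is affine.
\end{rem}

\section{Powers and polynomials}

\noindent\textbf{Powers.}
For $s>1$ and $\mu\in[0,1]$, let $V(\xi)=(\mu^2+|\xi|^2)^{(s-2)/4}\xi$. We use the standard equivalences
\begin{equation}\label{V}
|V(\xi)-V(\xi')|^2\approx(\mu+|\xi|+|\xi'|)^{s-2}|\xi-\xi'|^2\approx(\mu+|\xi|+|\xi-\xi'|)^{s-2}|\xi-\xi'|^2 .
\end{equation}
For $\mu=0$ these quantities are also comparable to $(|\xi|^{s-2}\xi-|\xi'|^{s-2}\xi')\cdot(\xi-\xi')$. The constants depend only on $s$; see \cite{DE}. The last expression in \eqref{V} shows that the metric $|V(\xi)-V(\xi')|$ satisfies \eqref{D} with $\{p,q\}=\{2,s\}$.

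\medskip
\noindent\textbf{Polynomials.}
For a convex function $F\in C^1(\R^N)$, define $\delta_F\geq0$ by
\[
\delta_F(\xi,\xi')^2=(DF(\xi)-DF(\xi'))\cdot(\xi-\xi').
\]

\begin{lemma}\label{Lpoly}
Let $F$ be a convex polynomial of degree at most $m$, where $m\geq2$. Then $\delta_F$ is comparable to a pseudometric and satisfies \eqref{D} with $p=2$, $q=m$. The constants depend only on $m$.
\end{lemma}

\begin{proof}
Fix $\xi_0$, and let $g(\xi)=F(\xi)-F(\xi_0)-DF(\xi_0)\cdot(\xi-\xi_0)$. Then $0\leq g\leq\delta_F(\xi_0,\cdot)^2$. The polynomial $(t,t')\mapsto g(\xi_0+t\zeta+t'\zeta')$ has no constant or linear terms. By convexity, it is bounded on the unit triangle by $\max\{g(\xi_0+\zeta),g(\xi_0+\zeta')\}$. Its coefficients are therefore bounded by $C(m)$ times this maximum. Consequently
\begin{align*}
\delta_F(\xi_0,\xi_0+t\zeta)^2&\leq C(t^2+|t|^m)\,g(\xi_0+\zeta),\\
D^2F(\xi)\zeta\cdot\zeta&\leq C\max\{g(\xi),g(\xi_0+\zeta)\}.
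\end{align*}
The first inequality gives \eqref{D}.

Now take any chain $\xi_0,\dots,\xi_k$. Let $\xi_*$ be a point of the chain at which $g$ is largest, and put $\zeta=\xi_*-\xi_0$. Then $D^2F\,\zeta\cdot\zeta\leq Cg(\xi_*)$ on the convex hull of the chain. The Cauchy--Schwarz inequality on each segment gives
\[
g(\xi_*)\leq(DF(\xi_*)-DF(\xi_0))\cdot\zeta\leq C\,g(\xi_*)^{1/2}\sum_j\delta_F(\xi_j,\xi_{j+1}).
\]
Hence $\delta_F(\xi_0,\xi_k)\leq Cg(\xi_*)^{1/2}\leq C\sum_j\delta_F(\xi_j,\xi_{j+1})$. The infimum of such sums over all chains is the required pseudometric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(a) Let $d_i$ be the metric in \eqref{V} with $s=p_i$. Then $\Delta\approx d(z,w)^2$ and $H(\nabla u)\in L^1_{loc}$, and only \eqref{G} needs a proof. By continuity, we may assume that the columns of $z$ and $w$ are nonzero.

If $|\zeta|\leq\mu+|z_i|+|w_i|$, then \eqref{V} gives
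\[
\lambda_i|\zeta|^2\leq C\big(d_i(w_i,z_i)^2+d_i(w_i,w_i+\zeta)^2\big),
\]
and \eqref{G} follows from $|a_i(z)-a_i(w)||\zeta|\leq C(\Delta+\lambda_i|\zeta|^2)$.

Otherwise, let $z'$ and $w'$ be obtained from $z$ and $w$ by replacing the $i$-th column by $\zeta$. For each of the pairs $(z,z')$, $(z',w')$ and $(w',w)$ we have $\lambda_i\approx|\zeta|^{p_i-2}$ and $\Delta\leq C(d(z,w)^2+|\zeta|^{p_i})$. Therefore
\[
|a_i(z)-a_i(w)||\zeta|\leq C\big(d(z,w)^2+|\zeta|^{p_i}\big).
\]
In this case $|\zeta|^{p_i}\approx d_i(w_i,w_i+\zeta)^2$, so \eqref{G} holds again. Theorem \ref{T2} applies.

(b) By \eqref{V} and Lemma \ref{Lpoly}, each term of $F_i$ provides a pseudometric. Let $d_i^2$ be the sum of their squares. Then $d_i\approx\delta_{F_i}$, and \eqref{D} and \eqref{M} hold for $a_i(z)=DF_i(z_i)$. The constants depend only on the degrees and the exponents. By strict convexity, $d_i$ is a metric and \eqref{N} holds for some $\Lambda$.

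Adding the tangent plane inequalities along the cycle $w_i$, $z_i$, $w_i+\zeta$, we get
\[
(DF_i(z_i)-DF_i(w_i))\cdot\zeta\leq\delta_{F_i}(z_i,w_i)^2+\delta_{F_i}(w_i,w_i+\zeta)^2 .
\]
Using this for $\pm\zeta$, together with \eqref{D}, we obtain \eqref{G}. Furthermore,
\[
d_i(0,\xi)^2\leq C\,\delta_{F_i}(0,\xi/2)^2\leq C\big(F_i(\xi)-F_i(0)-DF_i(0)\cdot\xi\big),
\]
so $H(\nabla u)\in L^1_{loc}$. By \eqref{sum} and \eqref{hold} we may differentiate the energy along smooth compactly supported variations. Thus $u$ solves \eqref{system}, and Theorem \ref{T2} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
The system \eqref{model} belongs to case (a) of Corollary \ref{Cor}, with $\mu=0$ and $H(z)=1+|z_1|^{p_1}+|z_2|^{p_2}$. The constants in \eqref{D}--\eqref{N} depend only on $p_1$ and $p_2$. Hence $u\in C^{1,\alpha}_{loc}$.

Let $f=0$, and assume that $p_1\leq p_2$. For $(x_0,y_0)\in B_R$ define
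\[
v(x,y)=\frac{u(x_0+r_1x,\,y_0+r_2y)}{r_2M^{1/p_2}},\qquad r_2=\frac R4,\quad r_1=M^{-\gamma}r_2 .
\]
Then $v_{x_i}=M^{-1/p_i}u_{x_i}$, and $v$ solves \eqref{model} in $S_2$. Moreover,
\[
\iint_{S_2}\big(|v_{x_1}|^{p_1}+|v_{x_2}|^{p_2}\big)\dd x\dd y\leq\frac{R^2M^{1-\gamma}}{Mr_1r_2}=16 .
\]
Theorem \ref{T2} gives $\|\nabla v\|_{C^\alpha(S_1)}\leq C(p_1,p_2)$. This proves the bound for $\sup_{B_R}|u_{x_i}|$. Taking $(x_0,y_0)$ to be the center of $B_R$, we also obtain the oscillation estimate for $r\leq r_1$. For $r>r_1$ it follows from the bound for the supremum.
\end{proof}

\begin{rem}
The exponent $\alpha$ has to depend on $p_1$ and $p_2$. The function
\[
\frac{|x_1|^{p_1'}}{p_1'}-\frac{|x_2|^{p_2'}}{p_2'},\qquad p_i'=\frac{p_i}{p_i-1},
\]
solves \eqref{model} with $f=0$ (compare \cite{BB}), so that $\alpha\leq1/(\max\{p_1,p_2\}-1)$. Our proof does not give the optimal exponent. For $N=1$, $f=0$ and $p_1=p_2>2$, the result of \cite{K} is sharper.
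\end{rem}

\end{document}
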